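\documentclass{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{coro}[lem]{Corollary}
\newtheorem{propo}[lem]{Proposition}
\newtheorem{rema}[lem]{Remark}

\newenvironment{proof}{\paragraph*{Proof}}{\hfill$\Box$\par\medskip}

\newcommand\GL{{\mathrm{GL}}}
\newcommand\Ig{{\mathrm{Ig}}}
\newcommand\Aut{{\mathrm{Aut}}}
\newcommand\ns{{\mathrm{ns}}}
\newcommand\spl{{\mathrm{s}}}
\newcommand\F{{\mathbb F}}
\newcommand\Fb{{\overline{\mathbb F}_p}}
\newcommand\PPP{{\mathbb P}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Mb{{\overline{\mathcal M}}}
\newcommand\cP{{\mathcal P}}
\newcommand\cE{{\mathcal E}}
\newcommand\cY{{\mathcal Y}}
\newcommand\cQ{{\mathcal Q}}
\newcommand\mm{{\mathfrak m}}

\title{Regular models of Cartan modular curves\\ without semistable reduction}
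\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorems of Edixhoven and Parent on regular models over $\Z_p^{\mathrm{ur}}$ of the modular
curves attached to the Cartan subgroups of $\GL_2(\F_p)$ and to their normalizers. The special fibers are read off from the
orbits of these groups on a projective line, with no ramified base change. We also obtain the minimal regular models and the
component groups, by computations that are uniform in $p$.

AMS 2020 Mathematics Subject Classification 11G18 (primary), 11G20, 14G35 (secondary).
\end{abstract}

\tableofcontents

\section{Introduction}

Let $p$ be a prime number. The non-split and split Cartan subgroups of $\GL_2(\F_p)$ and their normalizers define four modular
curves $X_\ns(p)$, $X_\ns^+(p)$, $X_\spl(p)$ and $X_\spl^+(p)$. Edixhoven and Parent~\cite{EP24} determined regular models with
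normal crossings for these curves over $\Z_p^{\mathrm{ur}}$, with and without an auxiliary level structure. From these they
deduced the minimal regular models and the component groups of the Jacobians. The curve $X_\spl(p)\simeq X_0(p^2)$ had been
treated earlier by Edixhoven (\cite{Ed90}, \cite{Ed91}; see also~\cite{BBC20}). Since then, Love, Studnia and
Vonk~\cite{LSV26} have found a moduli interpretation for the smooth non-cuspidal locus of the minimal regular model of
$X_\ns^+(p)$, and the model with normal crossings has been used in quadratic Chabauty~\cite{HLLMP26}. We know of no second proof
of the whole description.

The known proof runs through two papers. In~\cite{EP21}, the Katz--Mazur model of $X(p)$ is blown up at its supersingular points
and normalized over a ramified extension. It is then divided by each of the four groups, which gives semistable models whose
supersingular components have explicit hyperelliptic equations. In~\cite{EP24}, the action of inertia on each of these models is
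computed, and the quotient by inertia is resolved. There are eight cases, with subcases depending on $p$ modulo $4$ or $12$.

Here we keep the first blow-up and divide it directly by the level group $H$. This removes the ramified extension, the
semistable models, their equations and the action of inertia. Two observations replace the case-by-case work.
\begin{itemize}
\item At a point of an exceptional line, the quotient is governed by the two eigenvalues of the matrices fixing that point. If
the point is $\F_p$-rational, the eigenvalues lie in $\F_p$, and the quotient is regular. Otherwise they are conjugate over
$\F_p$, and the quotient is resolved by at most one line.
\item At the ordinary points $j=0$ and $j=1728$ the local action need not be computed. The type of the singularity is forced by
the fact that a self-intersection number is an integer.
\end{itemize}
The outcome is Proposition~\ref{quotient}, which covers the eight cases at once. Listing the orbits of a cyclic or dihedral
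group on $\PPP^1$ then gives Theorems~\ref{fineNS}, \ref{coarseNS}, \ref{fineS} and~\ref{coarseS}. Together these are
Theorems~3.1, 3.3, 3.4, 3.8, 4.1, 4.2, 4.3 and~4.8 of~\cite{EP24}. The rest of the text derives the minimal regular models and
the component groups.

The statements are thus due to Edixhoven and Parent, and our contribution is the proof. It starts from the same results of
Katz and Mazur as theirs, and assumes nothing from~\cite{EP21} or~\cite{EP24}. Several of its ingredients are borrowed. The
blow-up, and the linear action of $\GL_2(\F_p)$ and of automorphisms on the parameters at a supersingular point, are
in~\cite[\S2.2]{EP21}; the same blow-up occurs in work of Temkin~\cite{Te26}. Resolving a tame quotient of a Katz--Mazur model
is the method of~\cite{Ed90} for $X_0(N)$ and of Conrad, Edixhoven and Stein~\cite{CES03} for $X_1(p)$. Lemma~\ref{local} is an
elementary case of the Jung--Hirzebruch resolution of~\cite[\S2]{CES03}. Finally, recovering a chain of lines from congruences
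between multiplicities is a familiar device for arithmetical graphs (cf.~\cite{Lo89}).

\medskip

{\bf Notation.} We assume $p\geq5$; for $p=2,3$ the four curves have genus $0$. We write $W=\Z_p^{\mathrm{ur}}$ for the ring of
Witt vectors of $\Fb$, and $k=\lfloor p/12\rfloor$. For a point $j$ of the $j$-line over $\Fb$, put $e_j=2$ if $j=1728$,
$e_j=3$ if $j=0$, and $e_j=1$ otherwise. An elliptic curve with invariant $j$ has automorphism group $\mu_{2e_j}$, acting
faithfully on its cotangent line. The set $\Sigma$ of supersingular invariants consists of $k$ elements with $e_s=1$, together
with $1728$ if $p\equiv3\bmod4$ and $0$ if $p\equiv2\bmod3$. Hence
\begin{equation}
\label{mass}
2e_s\mid p+1\quad(s\in\Sigma),\qquad\qquad\sum_{s\in\Sigma}\frac1{e_s}=\frac{p-1}{12}.
\end{equation}
Put $h=\#\Sigma$ and $w=\prod_{s\in\Sigma}e_s$. Thus $(h,w)=(k,1)$, $(k+1,3)$, $(k+1,2)$, $(k+2,6)$ for $p\equiv1,5,7,11\bmod12$
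respectively.

By a {\em regular model with normal crossings} we mean a regular projective flat model over $W$ whose special fiber has smooth
components, and whose completed local ring at a point where components of multiplicities $a$ and $b$ meet is
$$
W[[X,Y]]/(X^aY^b-p).
$$
A {\em line} in the special fiber is a component isomorphic to $\PPP^1$. A {\em tail} is a line that meets the rest of the fiber
in one point. A model is {\em minimal} of its kind if no component can be contracted to give a model of the same kind.

\section{Structural results on $X(p)$ and its quotients}

Let $\cP$ be a representable moduli problem, finite \'etale over $({\mathrm{Ell}})_{\Z_p}$, and let $V=\F_p^2$. Let
$\cY=\Mb(\cP,[\Gamma(p)])_W$ be the compactified moduli scheme of triples $(\cE,\mathrm{a},\phi)$, where $\mathrm{a}$ is a
$\cP$-structure and $\phi\colon V\to\cE[p]$ is a Drinfeld basis. An element $g\in\GL_2(\F_p)$ acts by $\phi\mapsto\phi\circ g$.
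The Weil pairing of the basis is a root $\zeta$ of the $p$-th cyclotomic polynomial, and $g$ sends it to $\zeta^{\det g}$. We put
$\varpi=\zeta-1$, so that $p$ is a unit times $\varpi^{p-1}$.

\begin{theo}
\label{KM}
{\bf (Katz--Mazur \cite{KM85}, 5.1.1, \S\S5.3--5.4, 10.9.1, \S12.10, 13.7.6).} The scheme $\cY$ is regular, and is projective and
flat over $W$.
\begin{itemize}
\item[(a)] The divisor of $\varpi$ is the sum of $p+1$ smooth curves $\Ig_\ell$, indexed by the one-dimensional subspaces
$\ell\subset V$. They are disjoint away from the supersingular points.
\item[(b)] On $\Ig_\ell$ the map $\phi$ kills $\ell$, and the induced map on $V/\ell$ identifies $\Ig_\ell$ with the exotic Igusa
curve of level $p$. The latter is the usual Igusa curve, with its map to $\Mb(\cP)_\Fb$ composed with Frobenius. In particular
$\Ig_\ell/\F_p^*\simeq\Mb(\cP)_\Fb$.
\item[(c)] Above each supersingular point of $\Mb(\cP)_\Fb$ there is one point of $\cY$, and it lies on every $\Ig_\ell$. If $\mm$
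is its maximal ideal and $Z$ is a parameter of the formal group of the universal curve, then $v\mapsto Z(\phi(v))$ induces an
isomorphism $V\otimes\Fb\simeq\mm/\mm^2$.
\end{itemize}
\end{theo}

We need one local computation.

\begin{lem}
\label{local}
Let $R$ be a complete regular local $W$-algebra of dimension $2$, with maximal ideal $\mm=(x,y)$ and residue field $\Fb$. Suppose
that $p$ is a unit times $x^ay^b$, with $p\nmid a$ and $b\geq0$. Let $G$ be a finite group of order prime to $p$ which acts on the
$W$-algebra $R$ and preserves the ideal $(x)$. Let $\chi$ and $\psi$ be its characters on $(x)/x\mm$ and $\mm/(x,\mm^2)$, and put
$$
r=\#\chi(\ker\psi),\qquad r'=\#\psi(\ker\chi),\qquad m=a/r.
$$
Let $n$ be the order of $\chi^r$. Then $\psi^{r'}=(\chi^r)^c$ for a unique $c$ prime to $n$ with $0\leq c<n$.
\begin{itemize}
\item[(i)] If $n=1$, then $R^G\simeq W[[X,Y]]/(X^mY^{b/r'}-p)$.
\item[(ii)] If $b=0$, then $n\mid m$. If moreover $c=1$ or $(n,c)=(3,2)$, then the blow-up of the closed point of
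${\mathrm{Spec}}\,R^G$ is regular with normal crossings, and the image of $x=0$ has multiplicity $m$. It carries a tail of
multiplicity $m/n$ in the first case, and a chain of two lines of successive multiplicities $2m/3$, $m/3$ in the second.
\end{itemize}
\end{lem}

\begin{proof}
Both $\chi^r$ and $\psi^{r'}$ have kernel $\ker\chi\cdot\ker\psi$, whence the existence of $c$. Lift $\chi$ and $\psi$ to $W^*$.
Replace $x$ by $(\#G)^{-1}\sum_g\chi(g)^{-1}g(x)$, and $y$ by the analogous average for $\psi$. The new $x,y$ are eigenvectors
generating $\mm$. We have only multiplied $x$ by a unit. The same is true of $y$ if $b>0$, since $G$ then preserves $(y)$.

The unit $p/x^ay^b$ is now an eigenvector. It is invariant, because $G$ acts trivially on the residue field. By Hensel's lemma it
has an $a$-th root in $R^G$, which we absorb into $x$. Then the two-dimensional domain $W[[x,y]]/(x^ay^b-p)$ surjects onto $R$, so
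it equals $R$. As $\#G$ is invertible,
$$
R^G=W[[x,y]]^G/(x^ay^b-p).
$$
Put $X=x^r$ and $Y=y^{r'}$. The invariant monomials are the $X^iY^j$ with $n\mid i+cj$, and $x^ay^b$ is one of them. This gives (i)
and the first assertion of (ii).

In the two cases of (ii) we have $p=X^m$. The maximal ideal of $R^G$ is generated by the monomials of degree $n$ in $X,Y$ in the
first case, and by $X^3,XY,Y^3$ in the second. The blow-up is therefore covered by the following charts, each given by two
coordinates and one equation.
$$
\begin{array}{l|l|l}
 & (u,v) & \mbox{equation}\\ \hline
c=1 & (X/Y,\ Y^n) & u^mv^{m/n}=p\\
 & (X^n,\ Y/X) & u^{m/n}=p\\ \hline
(n,c)=(3,2) & (X/Y^2,\ Y^3) & u^mv^{2m/3}=p\\
 & (X^2/Y,\ Y^2/X) & u^{2m/3}v^{m/3}=p\\
 & (X^3,\ Y/X^2) & u^{m/3}=p
\end{array}
$$
These charts are regular, and the axis $v=0$ of one chart glues with the axis $u=0$ of the next to form a $\PPP^1$.
\end{proof}

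Let $\PPP$ be the projective line of one-dimensional subspaces of $V\otimes\Fb$. Call $\ell\in\PPP$ {\em rational} if it is defined
over $\F_p$. Let $H\subset\GL_2(\F_p)$ be a subgroup of order prime to $p$ that contains the scalars. Write $H_\ell$ for the
stabilizer of $\ell$, and $d(\ell)=\#(H_\ell/\F_p^*)$. We assume that
\begin{equation}
\label{hyp}
d(\ell)\in\{1,2,p-1\}\ \mbox{ if $\ell$ is rational,}\qquad d(\ell)\in\{1,2,p+1\}\ \mbox{ otherwise.}
\end{equation}
The lists of orbits in Sections~\ref{sectionNS} and~\ref{sectionS} show that our four groups satisfy this condition.

We treat two situations together. In the {\em fine case}, $\cP$ is arbitrary and $\Delta$ is the trivial group. In the {\em coarse
case}, $\cP=[\Gamma(3)]$ and $\Delta=\GL_2(\F_3)$, which has order $48$ and acts on the $\cP$-structure. In both cases the modular
curve attached to $H$ is the generic fiber of $\cY/(H\times\Delta)$. Put $B=\Mb(\cP)_\Fb/\Delta$. In the coarse case this is the
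$j$-line. In the fine case we agree that $e_j=1$ for every point $j$ of $B$.

\begin{propo}
\label{quotient}
The fine or coarse modular curve attached to $H$ has a regular model with normal crossings whose special fiber consists of the
following curves, with no intersections other than those indicated.
\begin{itemize}
\item[(a)] For each $H$-orbit of rational points $\ell$, a copy $A_\ell$ of $B$, of multiplicity $(p-1)/d(\ell)$.
\item[(b)] For each supersingular point $s$ of $B$, a line $D_s$ of multiplicity $(p+1)/e_s$. It meets each $A_\ell$ once, at the
point above $s$.
\item[(c)] For each such $s$, and each $H$-orbit of non-rational points $\ell$ with $d(\ell)\nmid e_s$, a tail on $D_s$ of
multiplicity $(p+1)/{\mathrm{lcm}}(d(\ell),e_s)$.
\item[(d)] In the coarse case only, the following curves on $A_\ell$. If $d(\ell)=1$, a tail of multiplicity $(p-1)/e_j$ at each
ordinary $j\in\{0,1728\}$. If $d(\ell)=2$ and $j=0$ is ordinary, a chain of two lines of successive multiplicities $(p-1)/3$,
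$(p-1)/6$ at $j=0$.
\end{itemize}
\end{propo}

As in~\cite{EP24}, we call the $A_\ell$ {\em Igusa parts} and the $D_s$ {\em Drinfeld components}.

\begin{proof}
Let $\widetilde\cY$ be the blow-up of $\cY$ at the supersingular points. At such a point, if $v\in V$ spans $\ell$, then
$Z(\phi(v))$ is a regular parameter vanishing on $\Ig_\ell$, hence a local equation of $\Ig_\ell$. So each exceptional curve is a
copy of $\PPP$, of multiplicity $(p+1)(p-1)$, and it meets $\Ig_\ell$ transversally at the point $\ell$. The $\Ig_\ell$ have become
disjoint.

Put $\cQ=\widetilde\cY/(H\times\Delta)$. Since the group has order prime to $p$, the image in $\cQ$ of an invariant closed subscheme
is its quotient. If a closed point $P$ of $\widetilde\cY$ has completed local ring $R$ and stabilizer $G$, then the completed local
ring of $\cQ$ below $P$ is $R^G$. We apply Lemma~\ref{local} at every $P$.

\medskip

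{\em Supersingular points.} Fix a supersingular point of $\cY$ above $s\in B$, and put $e=e_s$. It is fixed by $H$, which acts on
$\mm/\mm^2=V\otimes\Fb$ in the standard way. In the coarse case its stabilizer in $\Delta$ is $\Aut(\cE)=\mu_{2e}$. An
automorphism multiplies $Z$, to first order, by its eigenvalue on the cotangent line of $\cE$. It therefore multiplies every
$Z(\phi(v))$ by that same scalar modulo $\mm^2$. By~(\ref{mass}) we have $\mu_{2e}\cap\F_p^*=\{\pm1\}$. So in both cases the
stabilizer of our point in $H\times\Delta$ acts on $\mm/\mm^2$ through the group $H\cdot\mu_{(p-1)e}$, whose subgroup of scalars is
$\mu_{(p-1)e}$. In particular the image of the exceptional curve in $\cQ$ is the line $D_s=\PPP/H$.

Let $P$ be the point $\ell$ of the exceptional curve, let $x$ be a local equation of that curve, and put $d=d(\ell)$. The group $G$
acts on $V\otimes\Fb$ through $H_\ell\cdot\mu_{(p-1)e}$. Let $\beta$ be its character on $\ell$, and $\alpha$ its character on the
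quotient by $\ell$. In the usual chart of the blow-up one reads
$$
\chi=\alpha,\qquad\psi=\beta/\alpha.
$$
So $\ker\psi$ consists of the elements acting as scalars, $\psi$ has order $d$, and
$$
r=(p-1)e,\qquad m=(p+1)/e.
$$

If $\ell$ is rational, then $\alpha(H_\ell)\subset\F_p^*$, so $\chi^r=1$. By Lemma~\ref{local}(i), $\cQ$ is regular with normal
crossings below $P$, and $D_s$ has multiplicity $(p+1)/e$.

If $\ell$ is not rational, then $b=0$. An element of $H_\ell$ also fixes the conjugate of $\ell$, so its eigenvalues are conjugate:
$\beta=\alpha^p$ on $H_\ell$. Hence
\begin{equation}
\label{key}
\chi^r=\psi^e
\end{equation}
on $H_\ell$, and therefore on $G$, both sides being trivial on the scalars. It follows that $n=d/\gcd(d,e)$ and
$r'=d/n=\gcd(d,e)$. If $d\mid e$ the quotient is regular. Otherwise $n>1$, and we claim that $c=1$. For $d=2$ there is no other
choice. For $d=p+1$ we have $r'=e$, and the claim is~(\ref{key}). Lemma~\ref{local}(ii) now gives a tail of multiplicity
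$m/n=(p+1)/{\mathrm{lcm}}(d,e)$, as in (c).

\medskip

{\em Ordinary points and cusps.} Let $\ell$ be rational and $d=d(\ell)$. Write $H_\ell=T\times\F_p^*$, where $T$ is the subgroup
acting trivially on $V/\ell$. The group $T$ has order $d$ and fixes $\Ig_\ell$ pointwise. The determinant is injective on $T$, since
$T$ has no element of order $p$. The image of $\Ig_\ell$ in $\cQ$ is $A_\ell=\Ig_\ell/(H_\ell\times\Delta)$, which is a copy of $B$
by Theorem~\ref{KM}(b). It meets $D_s=\PPP/H$ only at the image of $\ell$.

Let $P$ be a point of $\Ig_\ell$ above a non-supersingular point $j$ of $B$. Take $x=\varpi$, so that $a=p-1$, $b=0$ and
$\chi(g,\delta)=\det g$ for $(g,\delta)\in G$. We claim that
\begin{equation}
\label{diamond}
\lambda^{2e_j}=1\qquad\mbox{whenever $(\lambda,\delta)\in\F_p^*\times\Delta$ fixes $P$.}
\end{equation}
If $P=(\cE,\mathrm{a},\phi)$ is ordinary, then $\phi\neq0$ and some automorphism of $\cE$ takes $\phi$ to $\lambda\phi$. Its order
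divides $2e_j$ in the coarse case. In the fine case it preserves $\mathrm{a}$, so it is trivial. Now let $P$ be a cusp. The $p-1$
Igusa structures on the Tate curve are defined over $\Fb((q))$, and that curve has automorphism group $\{\pm1\}$. So
$\F_p^*/\{\pm1\}$ acts freely on the cusps of the coarse Igusa curve, and $\lambda=\pm1$. This proves~(\ref{diamond}).

As $T\subset\ker\psi$, we get $\mu_d\subset\chi(\ker\psi)\subset\chi(G)\subset\mu_{de_j}$. Hence $n\mid e_j$, and $r=d$ when
$e_j=1$. So $A_\ell$ has multiplicity $m=(p-1)/d$, and $\cQ$ is regular below $P$ when $e_j=1$. This completes the fine case.

\medskip

{\em The ordinary points $j=1728$ and $j=0$.} In the coarse case these points remain. There $n\leq3$, so Lemma~\ref{local} resolves
the quotient whatever the value of $c$. Call this value $c_2\in\{0,1\}$ at $1728$ and $c_3\in\{0,1,2\}$ at $0$, and set it to $0$ if
the point is supersingular. If $d=p-1$, then $m=1$, so $n=1$ and there is nothing to resolve. Suppose $d\leq2$. When $c\neq0$, the
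new line meeting $A_\ell$ has multiplicity $cm/n$. On the resolved surface, intersect $A_\ell$ with the special fiber and divide by
$m$. By~(\ref{mass}),
\begin{equation}
\label{selfint}
-A_\ell^2=\frac{d(p+1)}{12}+\frac{c_2}2+\frac{c_3}3.
\end{equation}
This is an integer, so $2c_2\equiv d(p+1)\bmod4$ and $c_3\equiv-d(p+1)\bmod3$. If $1728$ is ordinary, then $p\equiv1\bmod4$ and
$c_2=2-d$. If $0$ is ordinary, then $p\equiv1\bmod3$ and $c_3=d$. This is (d).
\end{proof}

\section{Regular models in the non-split case}
\label{sectionNS}

\subsection{The fine curves $\Mb(\cP,\Gamma_\ns(p))$ and $\Mb(\cP,\Gamma_\ns^+(p))$}

\begin{theo}
\label{fineNS}
Let $p\geq5$, and let $\cP$ be representable and finite \'etale over $({\mathrm{Ell}})_{\Z_p}$. The curves
$\Mb(\cP,\Gamma_\ns(p))$ and $\Mb(\cP,\Gamma_\ns^+(p))$ have regular models with normal crossings over $W$ of the following shape.
There is one Igusa part, a copy of $\Mb(\cP)_\Fb$. At each supersingular point it meets a line of multiplicity $p+1$ carrying two
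tails.
\begin{itemize}
\item For $\Gamma_\ns(p)$, the Igusa part has multiplicity $p-1$ and both tails have multiplicity $1$.
\item For $\Gamma_\ns^+(p)$, the Igusa part has multiplicity $(p-1)/2$ and the tails have multiplicities $1$ and $(p+1)/2$.
\end{itemize}
\end{theo}

\begin{proof}
Identify $V$ with $\F_{p^2}$, and $V\otimes\Fb$ with $(\Fb)^2$ by $v\mapsto(v^p,v)$. This gives a coordinate $z$ on $\PPP$ in which
the rational points are those with $z^{p+1}=1$. The group $\Gamma_\ns(p)=\F_{p^2}^*$ acts through multiplication by $\mu_{p+1}$, and
its normalizer adds $z\mapsto1/z$. The orbits, with their values of $d$, are as follows; all others are non-rational with $d=1$.
$$
\begin{array}{l|l|l}
H & \mbox{rational} & \mbox{non-rational}\\ \hline
\Gamma_\ns(p) & \{z^{p+1}=1\}:\ 1 & \{0\}:\ p+1,\qquad\{\infty\}:\ p+1\\
\Gamma_\ns^+(p) & \{z^{p+1}=1\}:\ 2 & \{0,\infty\}:\ p+1,\qquad\{z^{p+1}=-1\}:\ 2
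\end{array}
$$
So~(\ref{hyp}) holds, and Proposition~\ref{quotient} gives the result.
\end{proof}

\subsection{The coarse curves $X_\ns(p)$ and $X_\ns^+(p)$}

\begin{theo}
\label{coarseNS}
For $p\geq5$, the curves $X_\ns(p)$ and $X_\ns^+(p)$ have regular models with normal crossings over $W$ with the special fibers
below. For $p\geq13$ these are the minimal regular models with normal crossings.

\medskip

For $X_\ns(p)$, there is a $j$-line $A$ of multiplicity $p-1$, to which are attached:
\begin{itemize}
\item at each $s\in\Sigma$, a line $D_s$ of multiplicity $(p+1)/e_s$, carrying two tails $E_s$, $F_s$ of multiplicity~$1$;
\item at each ordinary $j\in\{0,1728\}$, a tail $D_j$ of multiplicity $(p-1)/e_j$.
\end{itemize}

For $X_\ns^+(p)$, there is a $j$-line $A$ of multiplicity $(p-1)/2$, to which are attached:
\begin{itemize}
\item at each $s\in\Sigma$ other than $1728$, a line $D_s$ of multiplicity $(p+1)/e_s$, carrying a tail $F_s$ of multiplicity $1$
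and a tail $C_s$ of multiplicity $(p+1)/(2e_s)$;
\item at $1728$, if it is supersingular, a tail $F_{1728}$ of multiplicity $1$;
\item at $0$, if it is ordinary, a line $D_0$ of multiplicity $(p-1)/3$, carrying a tail $C_0$ of multiplicity $(p-1)/6$.
\end{itemize}
See Figure~\ref{graphs}.
\end{theo}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[x=0.95cm,y=1.05cm]
\node (A) at (0,2) {$A$};
\node (B) at (-2,1) {$D_{1728}$};
\node (Da) at (0,1) {$D_0$};
\node (Db) at (2,1) {$D_s$};
\node (Ea) at (-0.5,0) {$E_0$};
\node (Fa) at (0.5,0) {$F_0$};
\node (Eb) at (1.5,0) {$E_s$};
\node (Fb) at (2.5,0) {$F_s$};
\draw (A)--(B) (A)--(Da) (A)--(Db) (Da)--(Ea) (Da)--(Fa) (Db)--(Eb) (Db)--(Fb);
\node (AA) at (7,2) {$A$};
\node (Dc) at (6,1) {$D_0$};
\node (Dd) at (8,1) {$D_s$};
\node (Cc) at (5.5,0) {$C_0$};
\node (Fc) at (6.5,0) {$F_0$};
\node (Cd) at (7.5,0) {$C_s$};
\node (Fd) at (8.5,0) {$F_s$};
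\draw (AA)--(Dc) (AA)--(Dd) (Dc)--(Cc) (Dc)--(Fc) (Dd)--(Cd) (Dd)--(Fd);
\end{tikzpicture}
\end{center}
\caption{Dual graphs for $X_\ns(p)$ (left) and $X_\ns^+(p)$ (right) when $p=12k+5$. The branch through $D_s$ occurs $k$ times.}
\label{graphs}
\end{figure}

\begin{proof}
Apply Proposition~\ref{quotient} in the coarse case, with the same list of orbits. This gives the stated fibers, with one
exception. For $X_\ns^+(p)$ with $1728\in\Sigma$, there is also a line $D_{1728}$ of multiplicity $(p+1)/2$. It meets only $A$ and
$F_{1728}$, whose multiplicities add up to $(p+1)/2$, so its self-intersection is $-1$. We contract it, by Castelnuovo's criterion
(\cite[Theorem~9.3.8]{Liu02}). Then $A$ and $F_{1728}$ cross transversally, and the local ring there has the required form by
Lemma~\ref{local}(i) with $G=1$.

Each component has intersection number $0$ with the fiber. Using~(\ref{selfint}) for $A$, and adding $1$ if $D_{1728}$ was
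contracted, we find in every class of $p$ modulo $12$:
\begin{equation}
\label{squares}
\begin{array}{lll}
X_\ns(p): & A^2=-k-1, & D_j^2=-e_j\quad(j\in\Sigma\cup\{0,1728\});\\[2pt]
X_\ns^+(p): & A^2=-2k-1, & D_s^2=-1\quad(e_s=1),\qquad D_0^2=-2,\qquad\mbox{all }C_j^2=-2.
\end{array}
\end{equation}
The $E_s$ and $F_s$ have self-intersection at most $-2$. So for $k\geq1$ the only contractible components are the $D_s$ with
$e_s=1$. Each meets three other components, and contracting it would destroy the normal crossings.
\end{proof}

\begin{coro}
\label{minNS}
For $p\geq5$, the curve $X_\ns(p)$ has a regular model over $W$ whose special fiber is reduced and consists of the images of the
$2h$ curves $E_s$, $F_s$. For $s\neq t$ their intersection numbers are
\begin{equation}
\label{intNS}
E_s\cdot E_t=E_s\cdot F_t=F_s\cdot F_t=\frac6{e_se_t},\qquad E_s\cdot F_s=\frac6{e_s^2}+\frac1{e_s}.
\end{equation}
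The curve $X_\ns^+(p)$ has a regular model whose special fiber is reduced and consists of the images of the $h$ curves $F_s$, with
\begin{equation}
\label{intNS+}
F_s\cdot F_t=\frac{12}{e_se_t}\qquad(s\neq t).
\end{equation}
In each model the components are rational curves through one common point, away from which they are smooth and disjoint. Except for
$X_\ns(5)$, these are the minimal regular models.
\end{coro}

\begin{rema}
{\rm The curve $X_\ns(5)$ has genus $0$. Its two components meet transversally, so one of them can still be contracted. This
exception also applies to~\cite[Corollary~3.6]{EP24}.}
\end{rema}

\begin{proof}
Contracting a line $L$ with $L^2=-1$ increases the intersection number of two curves $U$, $U'$ by $(U\cdot L)(U'\cdot L)$. The image
of $U$ has multiplicity $U\cdot L$ at the new point.

Start from~(\ref{squares}). For each of the $k$ supersingular points with $e_s=1$, contract $D_s$, and for $X_\ns^+(p)$ then contract
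$C_s$. Now $A^2=-1$ in both cases. We can next contract three lines in succession, in the order shown below. The table gives the
intersection numbers of $F_s$ (or $E_s$) with these three lines, each taken at the moment when that line is contracted.
$$
\begin{array}{l|l|ccc}
 & \mbox{lines} & e_s=1 & e_s=2 & e_s=3\\ \hline
X_\ns(p) & A,\ D_{1728},\ D_0 & (1,1,2) & (0,1,1) & (0,0,1)\\
X_\ns^+(p) & A,\ D_0,\ C_0 & (2,2,2) & (1,1,1) & (0,1,1)
\end{array}
$$
Only the curves in the statement survive. The contracted locus is connected and meets each of them, which gives the common point.
The intersection number of two distinct survivors is the scalar product of their triples, plus $1$ for the pair $E_s,F_s$ when
$e_s=1$, from the contraction of $D_s$. This gives~(\ref{intNS}) and~(\ref{intNS+}).

A component of a reduced fiber has self-intersection $-1$ only if its intersection number with the rest of the fiber is $1$. By our
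formulas this happens only for $X_\ns(p)$ with $\Sigma=\{0\}$, that is, for $X_\ns(5)$.
\end{proof}

\subsubsection{Component groups for $J_\ns(p)$ and $J_\ns^+(p)$}

\begin{propo}
\label{compNS}
Let $\Phi_\ns$ and $\Phi_\ns^+$ be the component groups of the N\'eron models over $W$ of the Jacobians of $X_\ns(p)$ and
$X_\ns^+(p)$. If $h\geq2$, that is, if $p=11$ or $p\geq17$, then
$$
\Phi_\ns\simeq\Z/\tfrac{p+1}{2w}\Z\times\Z/\tfrac{12(p+1)}w\Z\times\left(\Z/(p^2-1)\Z\right)^{h-2},
$$
$$
\Phi_\ns^+\simeq\Z/\tfrac{12}w\Z\times\left(\Z/(p-1)\Z\right)^{h-2}.
$$
For $p=5,7,13$, the group $\Phi_\ns$ has order $1,2,7$ respectively, and $\Phi_\ns^+$ is trivial.
\end{propo}

\begin{proof}
We use Raynaud's theorem (\cite[\S9.6, Theorem~1]{BLR}). For a regular model with reduced fiber, it says that the component group is
the group of degree-zero integral combinations of the components, modulo the rows of the intersection matrix. Equivalently, we take
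one generator per component, set one generator equal to $0$, and impose the rows as relations. Any one row can be omitted, since the
rows add up to $0$.

If $h=1$, the result is immediate from Corollary~\ref{minNS}. Otherwise, number the elements of $\Sigma$ from $1$ to $h$ so that
$e_s=1$ for $s\geq3$. Then $w=e_1e_2$.

\medskip

For $X_\ns^+(p)$, let $x_s$ be the generator attached to $F_s$. By~(\ref{intNS+}) and~(\ref{mass}), the rows are
$$
R_s=\frac{\sigma-(p-1)x_s}{e_s},\qquad\mbox{where }\sigma=\sum_t\frac{12}{e_t}x_t.
$$
Set $x_1=0$, omit $R_2$, and replace the generator $x_2$ by $v=x_2+e_2\sum_{s\geq3}x_s$. The relations are $R_1=(12/w)v$ and
$e_1R_1-R_s=(p-1)x_s$ for $s\geq3$. This gives $\Phi_\ns^+$.

\medskip

For $X_\ns(p)$, let $x_s,y_s$ be attached to $E_s,F_s$. By~(\ref{intNS}) and~(\ref{mass}), the rows are
$$
R_s=\frac{\sigma+y_s-px_s}{e_s},\qquad R'_s=\frac{\sigma+x_s-py_s}{e_s},\qquad\mbox{where }\sigma=\sum_t\frac6{e_t}(x_t+y_t).
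$$
Set $x_1=0$ and omit $R'_2$. Put $N_i=(p+1)/e_i$ and $\gamma_i=6/e_i^2+1/e_i$. Then $R_1-R'_1=N_1y_1$. For $s\geq3$, subtracting
$e_1R_1$ turns the relations $R_s$ and $R'_s$ into $y_s=px_s+y_1$ and $x_s=py_s+y_1$. The first eliminates $y_s$. As $(p+1)y_1=0$,
the second becomes $(p^2-1)x_s=0$. Replace $x_2$ and $y_2$ by
$$
u=x_2+y_2+e_2\sum_{s\geq3}(x_s+y_s),\qquad v=x_2+e_2\sum_{s\geq3}x_s.
$$
The three remaining relations $R_1-R'_1$, $R_1$, $R_2$ then involve only $y_1,u,v$, and their matrix is
$$
\begin{pmatrix}
N_1 & 0 & 0\\
\gamma_1 & 6/w & 0\\
6/w-h+2 & \gamma_2 & -N_2
\end{pmatrix}.
$$
The entries $\gamma_1$ and $6/w$ are coprime, since $\gamma_1=7,2,1$ for $e_1=1,2,3$. The lower left $2\times2$ minor is
$(1+6\sum_s1/e_s)/w=(p+1)/(2w)$. It divides $N_1$ and $N_2$, hence all the other $2\times2$ minors. The determinant is
$-6(p+1)^2/w^2$. So the elementary divisors are $1$, $(p+1)/(2w)$ and $12(p+1)/w$.
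\end{proof}

\section{Regular models in the split case}
\label{sectionS}

The two fixed points of the Cartan subgroup on $\PPP$ are now rational. They therefore contribute Igusa parts of multiplicity $1$,
where before they contributed tails of multiplicity $1$. This accounts for the likeness between the split and non-split fibers
noticed in~\cite{EP24}.

\subsection{The fine curves $\Mb(\cP,\Gamma_\spl(p))$ and $\Mb(\cP,\Gamma_\spl^+(p))$}

\begin{theo}
\label{fineS}
Let $p$ and $\cP$ be as in Theorem~\ref{fineNS}. The curves $\Mb(\cP,\Gamma_\spl(p))$ and $\Mb(\cP,\Gamma_\spl^+(p))$ have regular
models with normal crossings over $W$ of the following shape. The Igusa parts are disjoint copies of $\Mb(\cP)_\Fb$. For each
supersingular point there is a line of multiplicity $p+1$ that meets every Igusa part once.
\begin{itemize}
\item For $\Gamma_\spl(p)$, there are three Igusa parts, of multiplicities $p-1$, $1$, $1$, and no tails are attached.
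\item For $\Gamma_\spl^+(p)$, there are two Igusa parts, of multiplicities $(p-1)/2$ and $1$. Each line of multiplicity $p+1$ carries
a tail of multiplicity $(p+1)/2$.
\end{itemize}
\end{theo}

\begin{proof}
In the standard coordinate $z$ on $\PPP$, the diagonal group $\Gamma_\spl(p)$ acts through multiplication by $\mu_{p-1}$, and its
normalizer adds $z\mapsto1/z$. The orbits, with their values of $d$, are as follows; all others are non-rational with $d=1$.
$$
\begin{array}{l|l|l}
H & \mbox{rational} & \mbox{non-rational}\\ \hline
\Gamma_\spl(p) & \{z^{p-1}=1\}:\ 1,\quad\{0\}:\ p-1,\quad\{\infty\}:\ p-1 & \\
\Gamma_\spl^+(p) & \{z^{p-1}=1\}:\ 2,\quad\{0,\infty\}:\ p-1 & \{z^{p-1}=-1\}:\ 2
\end{array}
$$
So~(\ref{hyp}) holds, and Proposition~\ref{quotient} applies.
\end{proof}

\subsection{The coarse curves $X_\spl(p)$ and $X_\spl^+(p)$}

\begin{theo}
\label{coarseS}
For $p\geq5$, the curves $X_\spl(p)$ and $X_\spl^+(p)$ have regular models with normal crossings over $W$ whose special fibers are
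those of Theorem~\ref{coarseNS} for $X_\ns(p)$ and $X_\ns^+(p)$ respectively, with the following changes.
\begin{itemize}
\item For $X_\spl(p)$, the tails $E_s$, $F_s$ are replaced by two disjoint $j$-lines $E$, $F$ of multiplicity $1$. Each of them meets
$D_s$ once, for every $s\in\Sigma$.
\item For $X_\spl^+(p)$, the tails $F_s$ are replaced by one $j$-line $F$ of multiplicity $1$. It meets $D_s$ once for every
$s\in\Sigma$ other than $1728$, and it crosses $A$ at $1728$ if that point is supersingular.
\end{itemize}
For $p\geq13$ these are the minimal regular models with normal crossings.
\end{theo}

\begin{proof}
Apply Proposition~\ref{quotient} with the orbits just listed. For $X_\spl^+(p)$ with $1728\in\Sigma$, contract $D_{1728}$ as before.
The neighbors of $A$, $D_j$ and $C_j$ have the same multiplicities as in the non-split case, so~(\ref{squares}) still holds. The
self-intersections of $E$ and $F$ are at most $1-(p^2-1)/12$. Minimality for $p\geq13$ follows as in Theorem~\ref{coarseNS}.
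\end{proof}

\begin{coro}
\label{minS}
For $p\geq7$, the special fiber of the minimal regular model of $X_\spl(p)$ over $W$ is reduced. It consists of two rational curves
that meet at a single point, with intersection number $(p^2-1)/24$.

For $p\geq5$, the special fiber of the minimal regular model of $X_\spl^+(p)$ is a reduced irreducible rational curve. It is smooth
for $p=5,7$. For $p\geq11$ it has exactly one singular point, with $h$ branches.
\end{coro}

\begin{proof}
Make the same contractions as in Corollary~\ref{minNS}. The curves $E$ and $F$ meet the contracted lines as $\sum_sE_s$ and
$\sum_sF_s$ did. For $X_\spl(p)$, formulas~(\ref{intNS}) and~(\ref{mass}) therefore give, for all $p\geq5$,
$$
E\cdot F=6\left(\frac{p-1}{12}\right)^2+\frac{p-1}{12}=\frac{p^2-1}{24}.
$$
This exceeds $1$ for $p\geq7$, so the model is then minimal. For $X_\spl^+(p)$ only $F$ survives. It met the contracted locus in $h$
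points. Its multiplicity at their common image is its intersection number with the last line contracted, namely
$2k+(h-k)=k+h$. This is $1$ for $p=5,7$ and at least $2$ otherwise.
\end{proof}

\subsubsection{Component groups for $J_\spl(p)$ and $J_\spl^+(p)$}

\begin{propo}
For $p\geq5$, the N\'eron model over $W$ of the Jacobian of $X_\spl(p)$ has a cyclic component group of order $(p^2-1)/24$. That of
the Jacobian of $X_\spl^+(p)$ has connected special fiber.
\end{propo}

\begin{proof}
Apply Raynaud's theorem to the two reduced fibers obtained in the proof of Corollary~\ref{minS}.
\end{proof}

\end{document}
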